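\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\dv}{div}
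\DeclareMathOperator{\inv}{inv}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Tate--Shafarevich groups of generic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any number field, every finite abelian group embeds in the Tate--Shafarevich group of a Jacobian with Mumford--Tate group $\GSp_{2g}$. The Galois action on its $p$-torsion can be taken to be irreducible for any finite set of primes $p$. This answers a question of Flynn and Shnidman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
The Tate--Shafarevich group of an abelian variety $A$ over a number field $K$,
$$
 \Sha(A/K)=\ker\Bigl(H^1(K,A)\longrightarrow\prod_v H^1(K_v,A)\Bigr),
$$
classifies the torsors under $A$ that have points over all completions of $K$. We are concerned with finding elements of a given order in it when $A$ has no special structure.

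For elliptic curves over $\Q$, the $p$-torsion of $\Sha$ is known to be unbounded when $p\le 7$ or $p=13$; the first such result is due to Cassels \cite{Cas}, and \cite[\S1.2]{FS} has further references. Every prime occurs if the field is allowed to grow \cite{Klo,CS,Cre}. Weil restriction then gives examples over $\Q$, but these are not geometrically simple.

Shnidman and Weiss \cite{SW} found geometrically simple $A/\Q$ with $\Sha(A/\Q)[p]\ne0$ for every $p$, using twists of modular abelian varieties. Flynn and Shnidman \cite{FS} made the $p$-torsion arbitrarily large, using $\mu_p$-covers of the Jacobians of the curves $y^p=x(x-1)(x-a)$. Both constructions depend on an isogeny of degree $p$, so $A[p]$ is reducible, and in both $A$ has extra endomorphisms. It is left open in \cite[\S1.1]{FS} whether elements of order $p$ exist for \emph{generic} abelian varieties over $\Q$, by which is meant that the Mumford--Tate group is $\GSp_{2g}$ and $A[p]$ is irreducible.

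We prove that they do, for every $p$, and that $A$ may be taken to be a Jacobian.

\begin{thmA}
Let $K$ be a number field, $M$ a finite abelian group and $\Sigma$ a finite set of primes. For some $g$ there are infinitely many curves $C/K$ of genus $g$, pairwise non-isomorphic over $\bar K$, whose Jacobians $J$ have the following properties.
\begin{enumerate}
\item $\Sha(J/K)$ has a subgroup isomorphic to $M$.
\item For every $\ell\in\Sigma$ the Galois module $J[\ell]$ is irreducible. If $\ell$ is odd, the image of $\Gal(\bar K/K)$ contains $\Sp_{2g}(\F_\ell)$.
\item The Mumford--Tate group of $J$ is $\GSp_{2g}$. In particular $\End J_{\bar K}=\Z$.
\end{enumerate}
If $M\subset(\Z/n\Z)^r$ with $n\ge2$ and $nr\ge3$, one can take $g=(nr-1)^2$.
\end{thmA}

For $K=\Q$ and odd $\ell\in\Sigma$, the Weil pairing shows that the image in (2) is the whole of $\GSp_{2g}(\F_\ell)$.

\subsection{Overview of the proof}
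In place of an isogeny we use a cyclic extension $L/K$ of degree $n$, with Galois group generated by $\sigma$. If the norm of a divisor $D$ on $C_L$ is the divisor of a function $\phi$, then the equation $\sigma\rho-\rho=[D]$ defines a torsor under $J$. To get such divisors we take curves in $\PP^1\times\PP^1$ whose equations restrict to norms from $L$ on several lines of each ruling (\S\ref{s:family}). Over $\bar K$ every polynomial is a norm, so this is an arithmetic condition only, and the family has large monodromy (\S\ref{s:mono}).

The difficulty is to show that these torsors have no rational points, since we know nothing about the rank of $J(K)$. We play the two rulings against each other. Suppose $(D,\phi)$ comes from one and $(D',\phi')$ from the other. Weil reciprocity and Hilbert's Theorem 90 give
$$
 \phi'(D)/\phi(D')=\sigma\Theta/\Theta,\qquad \Theta\in L^\times.
$$
From a rational point of the first torsor we construct an element of $K^\times$ whose local classes modulo norms depend on $\Theta$ but not on the point (\S\ref{s:first}). Now the curve only sees $\sigma\Theta/\Theta$. So over $K_v$ we can multiply $\Theta$ by a scalar, and this changes the local class without changing the curve (\S\ref{s:local}). Approximation and a sieve then produce curves for which exactly one local class is non-trivial, and Artin reciprocity rules out the rational point (\S\ref{s:global}).

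\subsection{Remarks and applications}
The proof uses neither $L$-functions nor the finiteness of $\Sha$. In one respect the result is weaker than that of \cite{FS}: our dimension grows with the rank of $M$, whereas theirs stays equal to $p-1$.

Our torsors lie in the Weil restriction of $J_L$, so they are visible in the sense of Cremona and Mazur \cite{CM}; Weil restrictions are used in this way in \cite{AS,Ste}. The idea of replacing a rank computation by a reciprocity law goes back to Cassels \cite{Cas}, and it also underlies \cite{FS}, as Fisher explains in the appendix there. Our local classes are modelled on the descriptions of the Cassels--Tate pairing by divisors and functions in \cite{PS}. We prove what we need about them directly, and make no comparison with that pairing.

The field that splits the torsors can be chosen in advance. The precise statement is as follows.

\begin{thmB}
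Let $L/K$ be a cyclic extension of number fields of degree $n\ge2$ in which all infinite places split. Let $r\ge1$ be such that $d=nr\ge3$, and let $\Sigma$ be a finite set of primes. Consider the smooth curves $C\subset\PP^1\times\PP^1$ over $K$ of bidegree $(d,d)$ that pass through $(\infty,\infty)$. Those whose Jacobian satisfies
$$
 (\Z/n\Z)^r\hookrightarrow\ker\bigl(\Sha(J/K)\to\Sha(J/L)\bigr)
$$
as well as (2) and (3) of Theorem A are Zariski dense in this linear system.
\end{thmB}

This implies Theorem A. For $L$ take the compositum of $K$ with the degree $n$ subfield of $\Q(\zeta_q)$, where $q\equiv1\bmod 2n$ is a prime unramified in $K$. The curves have genus $(d-1)^2$, and a dense set of them meets infinitely many geometric isomorphism classes, because the linear system is not isotrivial.

In \S\ref{s:appl} we deduce that the Hasse principle fails for norms from $L(C)$ to $K(C)$.

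\subsection{Notation}
Throughout, $L/K$, $n$, $r$ and $d$ are as in Theorem B, and $G=\Gal(L/K)=\langle\sigma\rangle$. In $\Z[G]$ we put
$$
 s_i=1+\sigma+\dots+\sigma^{i-1},\qquad s_0=0,\qquad N=s_n .
$$
On multiplicative groups the action of $\Z[G]$ is often written exponentially, and $N$ is the norm. For a place $v$ of $K$ we write $L_v=L\otimes_KK_v$. If $v$ is finite, $\OO_v$ is the ring of integers of $K_v$ and $k_v$ its residue field.

\section{First properties of configurations}\label{s:first}

In this section $O$ is a regular integral domain, possibly a field, and $O'$ is a finite \'etale $O$-algebra that is Galois with group $G$. It need not be connected.

By a \emph{curve} $C$ over $O$ we mean a flat projective scheme with geometrically integral fibres of dimension one, smooth generic fibre, and a section. Then $J=\Pic^0_{C/O}$ is a smooth group scheme with connected fibres, parametrising line bundles of degree $0$ \cite[\S\S9.2, 9.3]{BLR}.

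A \emph{divisor} is a $\Z$-linear combination of effective relative Cartier divisors. If $E$ is effective and the function $f$ is a unit along $E$, we write $f(E)$ for the norm of $f|_E$ to the base, and we extend this multiplicatively in $E$. This commutes with base change, and $\sigma(f(E))=(\sigma f)(\sigma E)$ on $C_{O'}$. Over a field, Weil reciprocity states that $f(\dv h)=h(\dv f)$ when $\dv f$ and $\dv h$ are disjoint.

\begin{definition}
A \emph{configuration} over $O$ consists of a curve $C$ together with
\begin{itemize}
\item disjoint effective divisors $B,B'$ on $C$ of positive degree;
\item divisors $D,D'$ on $C_{O'}$, of degree $0$ on every fibre, supported on $B$ and on $B'$ respectively;
\item units $\phi$ on $C\setminus B$ and $\phi'$ on $C\setminus B'$ with $\dv\phi=ND$ and $\dv\phi'=ND'$;
\item a unit $\Theta$ of $O'$ with
\begin{equation}\label{eq:theta}
 \phi'(D)/\phi(D')=\Theta^{\sigma-1}.
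\end{equation}
\end{itemize}
A \emph{trivialisation} of $D$ is a pair $(R,f)$, where $R$ is a divisor on $C_{O'}$ of degree $0$ on every fibre and disjoint from $B'$, and $f$ is a rational function with
$$
 D=(\sigma-1)R+\dv f .
$$
\end{definition}

Let $X_D$ be the closed subscheme of the Weil restriction of $J_{O'}$ given by $(\sigma-1)\rho=[D]$. Over $O'$ the Weil restriction becomes $J^n$, with $\sigma$ permuting the factors cyclically. Since $N[D]=0$, the scheme $X_D$ becomes a translate of the diagonal. So $X_D$ is a torsor under $J$ that is split by $O'$, and in particular it is smooth. Its class is additive in $D$. It is killed by $n$, because $n-N\in(\sigma-1)\Z[G]$. The same applies to $X_{D'}$.

\begin{lemma}\label{lem:move}
Suppose $O$ is local, and let $T$ be an effective divisor of positive degree on $C$. Every element of $J(O)$ or $J(O')$ is the class of a divisor on $C$ or $C_{O'}$, respectively, that is disjoint from $T$. In particular, $D$ has a trivialisation if and only if $X_D(O)\ne\emptyset$.
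\end{lemma}

\begin{proof}
The rings $O$ and $O'$ are semilocal and $C$ has a section, so the points of $J$ over them are isomorphism classes of line bundles. Write the given bundle as $\mathcal L_1\otimes\mathcal L_2^{-1}$, with $\mathcal L_i$ so ample that every section of $\mathcal L_i|_T$ extends to the curve. As $T$ is semilocal, $\mathcal L_i|_T$ is trivial, so $\mathcal L_i$ has a section that vanishes nowhere on $T$. The fibres are integral and all meet $T$. Hence the zero scheme of this section is an effective relative Cartier divisor, and it is disjoint from $T$.
\end{proof}

Given a trivialisation, $f$ and its conjugates are units along $B'$, and $\phi'$ is a unit along $R$. So we may define a unit of $O'$ by
\begin{equation}\label{eq:e}
 e(R,f)=\Theta^{-1}\,\phi'(R)\prod_{i=0}^{n-1}\xi_i^{\,s_i},
 \qquad \xi_i=(\sigma^{-i}f)(D').
\end{equation}

\begin{lemma}\label{lem:rational}
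The element $e(R,f)$ lies in $O^\times$.
\end{lemma}

\begin{proof}
We have to show that it is fixed by $\sigma$, and may pass to the field of fractions. As $\dv Nf=ND=\dv\phi$, the functions $Nf$ and $\phi$ differ by a constant. Since $D'$ has degree $0$,
$$
 \prod_i\xi_i=(Nf)(D')=\phi(D').
$$
On the other hand $\sigma^i\xi_i=f(\sigma^iD')$, so Weil reciprocity gives
$$
 \prod_i\sigma^i\xi_i=f(\dv\phi')=\phi'(\dv f)=\phi'(D)\,\phi'(R)^{1-\sigma}.
$$
Using $(\sigma-1)s_i=\sigma^i-1$ we find $e(R,f)^{\sigma-1}=\Theta^{1-\sigma}\phi'(D)/\phi(D')$, which is $1$ by \eqref{eq:theta}.
\end{proof}

We call a configuration \emph{soluble} if both $X_D$ and $X_{D'}$ have an $O$-point.

\begin{lemma}\label{lem:indep}
For a soluble configuration over a field $O$, the class of $e(R,f)$ in $O^\times/N(O'^\times)$ does not depend on the trivialisation.
\end{lemma}

\begin{proof}
Let $(R+R_0,ff_0)$ be another one, so that $(\sigma-1)R_0+\dv f_0=0$. The class of $R_0$ lies in $J(O')^G=J(O)$. By Lemma \ref{lem:move} we can write $R_0=E+\dv h$, where $E$ is a divisor of degree $0$ on $C$ disjoint from $B'$. Then $h$ is a unit along $B'$, and $f_0$ is a constant multiple of $h^{1-\sigma}$.

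Put $\eta_i=(\sigma^{-i}h)(D')$, so that $(\sigma^{-i}f_0)(D')=\eta_i/\eta_{i-1}$. Since $s_{i+1}-s_i=\sigma^i$,
$$
 \prod_{i=0}^{n-1}(\eta_i/\eta_{i-1})^{s_i}
 =N(\eta_{n-1})\prod_{i=0}^{n-1}(\sigma^i\eta_i)^{-1}
 =\frac{N(\eta_{n-1})}{h(\dv\phi')}
 =\frac{N(\eta_{n-1})}{\phi'(\dv h)}.
$$
Therefore
$$
 e(R+R_0,ff_0)=e(R,f)\cdot\phi'(E)\cdot N(\eta_{n-1}).
$$
It remains to see that $\phi'(E)$ is a norm. By solubility and Lemma \ref{lem:move}, we have $D'=(\sigma-1)R'+\dv f'$ with $R'$ disjoint from $E$. Then $f'$ is a unit along $E$, and $\phi'$ is a constant multiple of $Nf'$. As $E$ has degree $0$ and is fixed by $\sigma$, we get $\phi'(E)=N(f'(E))$.
\end{proof}

We call this class the \emph{invariant} of the configuration.

\begin{lemma}\label{lem:hensel}
Let $v$ be a finite place of $K$.
\begin{enumerate}
\item Suppose $v$ is unramified in $L$. Given a configuration over $O=\OO_v$, with $O'=\OO_L\otimes\OO_v$, its generic fibre is soluble and has trivial invariant.
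\item Let $O$ be the coordinate ring of a smooth connected affine $K_v$-variety $Y$, and $O'=O\otimes_KL$. Take a configuration over $O$ with $C$ smooth over $O$. The set of $y\in Y(K_v)$ at which the fibre is soluble is open, and the invariant is locally constant on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The torsors $X_D$ and $X_{D'}$ have $k_v$-points by Lang's theorem, and these lift to $\OO_v$ by smoothness. By Lemmas \ref{lem:move} and \ref{lem:rational}, the invariant is represented by an element of $\OO_v^\times$. This is a norm, as $v$ is unramified.

(2) Suppose the fibre at $y$ is soluble. By smoothness, $X_D$ and $X_{D'}$ have points over the henselisation of the local ring at $y$, and $D$ has a trivialisation $(R,f)$ over it. These data are defined over an \'etale neighbourhood $Y_1\to Y$ with a point $y_1\in Y_1(K_v)$ above $y$, and $e(R,f)$ is an invertible regular function on $Y_1$. The map $Y_1(K_v)\to Y(K_v)$ is a local homeomorphism. So the fibres near $y$ are soluble, and their invariants are represented by a continuous function with values in $K_v^\times$. The claim follows because $N(L_v^\times)$ is open.
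\end{proof}

\section{A family of curves}\label{s:family}

Let $V$ be the space of polynomials $F(x,z)$ that have degree at most $d$ in each variable and no $x^dz^d$ term. We view them as forms of bidegree $(d,d)$ on $\PP^1\times\PP^1$ that vanish at the point $\infty=(\infty,\infty)$. Polynomials in one variable are likewise viewed as binary forms, so they may have roots at infinity. The indices $i,j$ run from $0$ to $r$ unless stated otherwise.

Given $\lambda_{ij},\theta_{ij}\in L$, let $u_j\in L[x]$ and $u_i'\in L[z]$ be the forms of degree $r$ with
\begin{equation}\label{eq:u}
 u_j(i)=\lambda_{ij}\cdot\sigma\theta_{ij},\qquad u_i'(j)=\lambda_{ij}\cdot\theta_{ij}.
\end{equation}
Regard $L$ as an affine space over $K$, and let $P$ be the $K$-variety of triples $y=(\lambda,\theta,F)$ with $F\in V$ and
\begin{equation}\label{eq:F}
 F(x,j)=Nu_j(x),\qquad F(i,z)=Nu_i'(z)\qquad\text{for all }i,j.
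\end{equation}

These conditions are compatible at the points $(i,j)$, where both give the value $N(\lambda_{ij}\theta_{ij})$. If $l_0,\dots,l_r$ are the Lagrange polynomials for the nodes $0,\dots,r$, one solution is
$$
 \sum_jNu_j(x)\,l_j(z)+\sum_iNu_i'(z)\,l_i(x)-\sum_{i,j}N(\lambda_{ij}\theta_{ij})\,l_i(x)l_j(z),
$$
and it lies in $V$ as $r<d$. The other solutions differ from it by the elements of a fixed subspace of $V$. Thus \emph{$P$ is an affine space}. The same formulae define it as an affine space over the ring of $S$-integers $\OO_S$, for any large enough finite set of places $S$.

For a point $y$ of $P$, let $C$ be the curve $F=0$. Let $B$ and $B'$ be its intersections with $\prod_j(z-j)=0$ and $\prod_i(x-i)=0$, and put
$$
 E_j=\{z=j,\ u_j=0\},\qquad E_i'=\{x=i,\ u_i'=0\}.
$$
For $a=(a_1,\dots,a_r)\in\Z^r$ set $a_0=-\sum_{j\ge1}a_j$, and similarly for $b\in\Z^r$. Define
\begin{equation}\label{eq:config}
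\begin{gathered}
 D_a=\sum_ja_jE_j,\qquad D_b'=\sum_ib_iE_i',\qquad
 \Theta_{a,b}=\prod_{i,j}\theta_{ij}^{\,a_jb_i},\\
 \phi_a=\prod_j(z-j)^{a_j},\qquad \phi_b'=\prod_i(x-i)^{b_i}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:config}
Let $O$ be a regular domain containing $\OO_S$, let $O'=O\otimes_{\OO_K}\OO_L$, and let $y\in P(O)$. Suppose that all $\lambda_{ij},\theta_{ij}$ are units, that the generic fibre of $C$ is smooth, and that all fibres are geometrically integral and smooth along $B\cup B'$. Then \eqref{eq:config} defines a configuration over $O$ for all $a,b\in\Z^r$.
\end{lemma}

\begin{proof}
The point $\infty$ is a section. The values $F(i,j)$ are units, so $B$ and $B'$ are disjoint relative divisors. The forms $u_j$ take unit values, so $E_j$ is finite flat of degree $r$. It lies in the smooth locus of $C_{O'}$, and is therefore a relative Cartier divisor. By \eqref{eq:F}, $NE_j$ is the divisor cut out by the line $z=j$, whence $ND_a=\dv\phi_a$. Similarly $ND_b'=\dv\phi_b'$.

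Since $\sum b_i=0$, factoring $u_j$ gives $\phi_b'(E_j)=\prod_iu_j(i)^{b_i}$. In the same way $\phi_a(E_i')=\prod_ju_i'(j)^{a_j}$. So by \eqref{eq:u},
$$
 \frac{\phi_b'(D_a)}{\phi_a(D_b')}
 =\prod_{i,j}\Bigl(\frac{u_j(i)}{u_i'(j)}\Bigr)^{a_jb_i}
 =\Theta_{a,b}^{\,\sigma-1},
$$
as required.
\end{proof}

Let $V^*\subset V$ be the open set where all $F(i,j)\ne0$. Its preimage $P^*\subset P$ is the set where all $\lambda_{ij},\theta_{ij}$ are invertible. Let $P^{\sm}\subset P^*$ be the open set where $C$ is smooth.

Over an algebraically closed field, each of $\lambda_{ij}$, $\theta_{ij}$, $u_j$, $u_i'$ has $n$ components, which $\sigma$ permutes cyclically, and $N$ is the product of the components.

\begin{lemma}\label{lem:fibres}
Fix an embedding $K\subset\CC$.
\begin{enumerate}
\item The map $P^*\to V^*$ is surjective, and all its fibres have the same dimension.
\item Let $V^\circ\subset V^*$ be the open set where the forms $F(x,j)$ and $F(i,z)$ have no repeated roots. A loop in $V^\circ(\CC)$ that is contractible in $V^\circ(\CC)$ lifts to a loop in $P(\CC)$, starting at any given point of the fibre.
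\end{enumerate}
\end{lemma}

\begin{proof}
A point above $F\in V^*(\CC)$ is obtained in three steps. First, distribute the $d$ roots of each of the $2r+2$ forms in \eqref{eq:F} among $n$ factors of degree $r$; there are finitely many ways to do this. Second, scale the factors to get the right product; the choices form a torsor under $(\CC^\times)^{(n-1)(2r+2)}$. This determines the $u_j$ and $u_i'$. Third, solve $\theta_{ij}^{\sigma-1}=u_j(i)/u_i'(j)$. The right-hand side has norm $1$, so the solutions form a torsor under $\CC^\times$ for each $(i,j)$, and then $\lambda_{ij}$ is determined. This proves (1).

Over $V^\circ$ the first step is a finite covering, to which a contractible loop lifts. The other two are fibre bundles with connected fibres, to which every loop lifts. This proves (2).
\end{proof}

Call a geometric point of $P$ over $\OO_S$ \emph{bad} if either
\begin{enumerate}
\item[(i)] at least two of the $n$ components of some $\lambda_{ij}\theta_{ij}$ vanish; or
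\item[(ii)] it lies in $P^*$, and $C$ is not integral or is singular at a point of $B\cup B'$.
\end{enumerate}
The bad points form a constructible set.

\begin{lemma}\label{lem:codim}
The bad points of $P_{\bar K}$ have codimension at least $2$.
\end{lemma}

\begin{proof}
In (i), two different coordinates on $P_{\bar K}$ vanish. For (ii) we may work in $V$, by Lemma \ref{lem:fibres}(1).

In the space of all forms of bidegree $(d,d)$, the products of non-constant forms of bidegrees $(\alpha,\beta)$ and $(d-\alpha,d-\beta)$ have codimension $\alpha(d-\beta)+\beta(d-\alpha)\ge d$. So in the hyperplane $V$ they have codimension at least $d-1\ge2$.

To be singular at a given point other than $\infty$ imposes three independent linear conditions on $V$. Indeed, one of the two lines of the rulings through $\infty$ misses the point, and $V$ contains its equation times any section of a very ample bundle, of bidegree $(d,d-1)$ or $(d-1,d)$. Letting the point move along the $2r+2$ lines leaves codimension at least $2$.
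\end{proof}

\section{Local invariants}\label{s:local}

Let $v$ be a place of $K$ and $y\in P^{\sm}(K_v)$. We say that $y$ is \emph{soluble} if the configurations \eqref{eq:config} are soluble for all $a,b\in\Z^r$, and then denote their invariants by
$$
 \inv_v(y;a,b)\in K_v^\times/N(L_v^\times).
$$
Trivialisations can be added, and \eqref{eq:e} shows that $\inv_v(y;a,b)$ is bimultiplicative in $a$ and $b$. So both solubility and the invariants are determined by the finitely many pairs of basis vectors.

If $v$ splits completely in $L$, then every $y$ is soluble with trivial invariants: the torsors are split by $L_v=K_v^n$, and the norm is surjective.

\subsection{Almost all places}
By Lemma \ref{lem:codim}, after enlarging $S$ the bad points lie in a closed subscheme $Z$ of $P$ that is flat over $\OO_S$ and has codimension at least $2$. Enlarging $S$ again, we have $Z(k_v)\ne P(k_v)$ for all $v\notin S$. We also take $S$ to contain the infinite places and those that ramify in $L$.

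\begin{proposition}\label{prop:good}
Let $v\notin S$, and let $y\in P(\OO_v)\cap P^{\sm}(K_v)$ reduce to a point outside $Z(k_v)$. Then $y$ is soluble and all its invariants are trivial.
\end{proposition}

\begin{proof}
We may assume that $v$ does not split completely, so every place $w\mid v$ of $L$ has residue degree at least $2$. If some $\lambda_{ij}\theta_{ij}$ vanished modulo $w$, then so would its components at all the $k_v$-embeddings of the residue field of $w$ into $\bar k_v$. The reduction of $y$ would then be bad of type (i). Hence all $\lambda_{ij},\theta_{ij}$ are units.

As the reduction is not bad of type (ii) either, Lemma \ref{lem:config} gives configurations over $\OO_v$. Now apply Lemma \ref{lem:hensel}(1).
\end{proof}

\subsection{The remaining places}
At these we let the lines of each ruling come together, which makes the divisors $D_a$ and $D_b'$ tend to $0$. We need the limiting curve to be smooth.

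\begin{lemma}\label{lem:limit}
Let $v$ be a finite place. There are forms $U\in L_v[x,z]$ of bidegree $(r,r)$ and $H\in K_v[x,z]$ of bidegree $(d-r-1,d-r-1)$ such that
$$
 F_0=NU+x^{r+1}z^{r+1}H
$$
lies in $V$, defines a smooth curve, and has $F_0(0,0)\ne0$.
\end{lemma}

\begin{proof}
The condition $F_0\in V$ expresses the leading coefficient of $H$ in terms of $U$. So the pairs $(U,H)$ that satisfy it form an affine space. The other conditions are Zariski open, and it suffices to meet them over $\bar K_v$.

There $NU=U_1\cdots U_n$ with arbitrary forms $U_k$ of bidegree $(r,r)$. Take $U_1$ to pass through $\infty$, and the $U_k$ otherwise general. The curve $NU=0$ then misses $(0,0)$, and it is smooth at $\infty$ and at its points on $xz=0$. Let $H$ range over the forms that vanish at $\infty$. They have no other common zero, since $d-r-1\ge1$. Hence the linear system spanned by $NU$ and the $x^{r+1}z^{r+1}H$ has finitely many base points, and $NU=0$ is smooth at all of them. By Bertini's theorem its general member is smooth.
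\end{proof}

\begin{proposition}\label{prop:prescribe}
Let $v$ be a finite place and $c\in K_v^\times$. There is a non-empty open set $\Omega_v\subset P^{\sm}(K_v)$ whose points $y$ are soluble and satisfy
$$
 \inv_v(y;a,b)=c^{-(a_1b_1+\dots+a_rb_r)}\qquad\text{for all }a,b\in\Z^r.
$$
\end{proposition}

\begin{proof}
Put $\theta_{ii}=c$ for $1\le i\le r$, and $\theta_{ij}=1$ for all other pairs. Then $\Theta_{a,b}=c^{a_1b_1+\dots+a_rb_r}$ is fixed by $\sigma$. With $U$ and $H$ as in Lemma \ref{lem:limit}, consider the curves
$$
 F_t=NU+H\prod_i(x-it)\prod_j(z-jt).
$$
All $F_t$ lie in $V$. Let $Y$ be a Zariski neighbourhood of $t=0$ in the affine line over which the curves are smooth and all $F_t(it,jt)$ are invertible.

Over $Y$ make the definitions \eqref{eq:config}, and those of $B$ and $B'$, with the lines $x=it$ and $z=jt$ in place of $x=i$ and $z=j$. Use the forms $U(x,jt)$ and $U(it,z)$ in place of $u_j$ and $u_i'$. These two forms take the same value at $(it,jt)$. So the proof of Lemma \ref{lem:config} shows that we get configurations over $Y$, with both sides of \eqref{eq:theta} equal to $1$.

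At $t=0$ all the $E_j$ coincide, and so do all the $E_i'$. Hence $D_a=D_b'=0$. This fibre is soluble, and the trivialisation $(0,1)$ shows that its invariant is $\Theta_{a,b}^{-1}$. By Lemma \ref{lem:hensel}(2), applied to the pairs of basis vectors, the same holds at some $t\ne0$ in $K_v$.

For this $t$, rescaling $x$ and $z$ by $t$ identifies the configurations with those attached to the point $y_0\in P^{\sm}(K_v)$ given by our $\theta_{ij}$ and by
$$
 \lambda_{ij}=U(it,jt)/\theta_{ij},\qquad F(x,z)=F_t(tx,tz).
$$
Finally, apply Lemma \ref{lem:hensel}(2) to an affine neighbourhood of $y_0$ in $P^{\sm}$.
\end{proof}

\section{Monodromy}\label{s:mono}

We use the following facts about a Lefschetz pencil in a very ample linear system on a smooth simply connected complex projective surface \cite[\S\S6, 7]{Lam}. Its monodromy group $\Gamma$ on the first homology of a smooth member is generated by the transvections $w\mapsto w\pm\langle w,\delta\rangle\delta$ in the vanishing cycles $\delta$, one for each singular member. These cycles generate the homology over $\Z$, and up to sign they lie in one $\Gamma$-orbit.

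\begin{lemma}\label{lem:mono}
For every prime $\ell$, the fundamental group of $P^{\sm}(\CC)$ acts irreducibly on $H_1(C,\F_\ell)$. For odd $\ell$ its image is $\Sp_{2g}(\F_\ell)$.
\end{lemma}

\begin{proof}
Take a Lefschetz pencil of curves of bidegree $(d,d)$, and move one of its base points to $\infty$ by an automorphism of $\PP^1\times\PP^1$. Omitting one smooth member, we view it as an affine line in $V$. Its singular members are reduced and finite in number. So after a general translation in $x$ and $z$ they lie in $V^\circ$, as do all but finitely many of the other members.

The generators of $\Gamma$ come from loops that follow a path towards a singular member, circle it closely, and return. We can choose the paths in $V^\circ$, and the loops are then contractible in $V^\circ$. By Lemma \ref{lem:fibres}(2) they lift to loops in $P(\CC)$ with a common base point, and these lie in $P^{\sm}(\CC)$. So our monodromy group contains $\Gamma$.

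Let $W\ne0$ be a $\Gamma$-stable subspace of $H_1(C,\F_\ell)$. The vanishing cycles span and the intersection form is non-degenerate, so $\langle w,\delta\rangle\ne0$ for some $w\in W$ and some $\delta$. Applying the transvection gives $\delta\in W$. Hence $W$ contains every vanishing cycle, and is the whole space. For odd $\ell$, an irreducible subgroup of $\Sp_{2g}(\F_\ell)$ generated by transvections is the whole group, by McLaughlin's theorem \cite{McL}.
\end{proof}

\begin{proposition}\label{prop:hilbert}
For $y\in P^{\sm}(K)$ outside a thin set, the Jacobian of $C$ satisfies (2) and (3) of Theorem A.
\end{proposition}

\begin{proof}
We may assume that $5\in\Sigma$. By Hilbert's irreducibility theorem \cite[\S9.2]{SerMW}, outside a thin set the Galois image on $J[\ell]$ is the image of the \'etale fundamental group of $P^{\sm}$, for every $\ell\in\Sigma$. This contains the group of Lemma \ref{lem:mono}, which gives (2).

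As $\Sp_{2g}(\F_5)$ is perfect, the closed commutator subgroup of the $5$-adic Galois image maps onto it. No proper closed subgroup of $\Sp_{2g}(\Z_5)$ does so \cite[Theorem 1.3]{Vas}, so the image contains $\Sp_{2g}(\Z_5)$. By Deligne's theorem \cite[Proposition 6.2]{Del}, an open subgroup of the image lies in the $\Q_5$-points of the Mumford--Tate group. So the latter contains $\Sp_{2g}$. It also contains the scalars and lies in $\GSp_{2g}$, which gives (3).
\end{proof}

\section{The global obstruction}\label{s:global}

\begin{lemma}\label{lem:sieve}
For each finite $v\in S$ let $\Omega_v\subset P(K_v)$ be open and non-empty. The set of $y\in P(\OO_S)$ that lie in all these $\Omega_v$, and reduce to a point outside $Z(k_v)$ for all $v\notin S$, is not thin.
\end{lemma}

\begin{proof}
Identify $P$ with affine $m$-space over $\OO_S$. By strong approximation, the $S$-integral points in all the $\Omega_v$ include a coset $y_0+\alpha\OO_K^m$, where $\alpha$ is an $S$-unit. Count its points in expanding boxes. Since $Z$ has codimension at least $2$, Ekedahl's sieve (\cite{Eke}; see \cite[\S3]{BBL} for number fields) shows that those which avoid $Z$ modulo every $v\notin S$ have density
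$$
 \prod_{v\notin S}\Bigl(1-\frac{\#Z(k_v)}{\#P(k_v)}\Bigr).
$$
The factors are non-zero and equal to $1-O(\#k_v^{-2})$, so this is positive. The points of a thin set have density $0$, by Cohen's theorem \cite[\S13.1]{SerMW}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Chebotarev's theorem there is a finite place $v_0$ that is inert in $L$. Add it to $S$. A uniformiser $\pi$ at $v_0$ has order $n$ in $K_{v_0}^\times/N(L_{v_0}^\times)$. Let $\Omega_v$ be given by Proposition \ref{prop:prescribe}, with $c=\pi$ at $v_0$ and $c=1$ at the other finite places of $S$.

Take $y$ in the set of Lemma \ref{lem:sieve} and outside the thin set of Proposition \ref{prop:hilbert}. Such points lie in $P^{\sm}(K)$ and are Zariski dense in $P$. By Lemma \ref{lem:fibres}(1) their curves are dense in the linear system, and their Jacobians satisfy (2) and (3).

By Propositions \ref{prop:good} and \ref{prop:prescribe}, and because the infinite places split, $y$ is soluble at every place. So $a\mapsto[X_{D_a}]$ defines a homomorphism
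$$
 (\Z/n\Z)^r\longrightarrow\ker\bigl(\Sha(J/K)\to\Sha(J/L)\bigr).
$$

To see that it is injective, suppose that $X_{D_a}(K)\ne\emptyset$. By Lemma \ref{lem:move}, $D_a$ has a trivialisation $(R,f)$ over $K$. Let $b$ be the $i$th basis vector of $\Z^r$, and form $e=e(R,f)$ for the pair $(a,b)$. By Lemma \ref{lem:rational} it lies in $K^\times$, and by Lemma \ref{lem:indep} its class at each place $v$ is $\inv_v(y;a,b)$. Thus $e$ is a local norm at every $v\ne v_0$, and its class at $v_0$ is that of $\pi^{-a_i}$.

The product of the local Artin symbols of $e$ in $G$ is trivial, so $e$ is a local norm at $v_0$ as well. Therefore $n\mid a_i$. This holds for $1\le i\le r$, so $a\equiv0\bmod n$.
\end{proof}

\section{Examples}

\begin{example}
Let $K=\Q$, let $n=p$ be an odd prime, and let $r=1$. The forms $u_0,u_1$ are linear, so $E_0$ and $E_1$ are points of $C$ over the cyclic field $L$. For the curves of Theorem B with $\Sigma=\{p\}$, the equation
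$$
 \sigma\rho-\rho=[E_1-E_0]
$$
has a solution in $J(L_v)$ for every $v$, but none in $J(L)$. Here $C$ has genus $(p-1)^2$, and $\Gal(\Q(J[p])/\Q)=\GSp_{2g}(\F_p)$. For $p=2$ we take $r=2$ instead, and get curves of genus $9$.
\end{example}

\begin{example}
Let $n=3$ and $r=1$. A general curve of genus $4$ is a curve of bidegree $(3,3)$ on a smooth quadric. So over any number field, the curves whose Jacobian is generic and has an element of order $3$ in $\Sha$ are Zariski dense in the moduli space $\mathcal M_4$.
\end{example}

\section{An application to norms}\label{s:appl}

By Hasse's theorem, an element of $K$ that is everywhere locally a norm from the cyclic extension $L$ is a global norm. Over the function fields of our curves this is no longer so.

\begin{corollary}
Let $C$ be one of the curves constructed in \S\ref{s:global}. Each of the functions
$$
 (z-1)/z,\quad (z-2)/z,\quad\dots,\quad (z-r)/z
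$$
is a norm from $L\otimes_KK_v(C)$ to $K_v(C)$ for every place $v$ of $K$. Together they generate a subgroup of $K(C)^\times/N(L(C)^\times)$ isomorphic to $(\Z/n\Z)^r$.
\end{corollary}

\begin{proof}
The products of these functions are the $\phi_a$, and $\phi_a(\infty)=1$. By Lemma \ref{lem:move}, $D_a$ has a trivialisation $(R,f)$ over $K_v$ with $R$ disjoint from $\infty$. Scale $f$ so that $f(\infty)=1$. Then $Nf$ and $\phi_a$ have the same divisor and the same value at $\infty$, so they are equal.

Now suppose that $\phi_a=Nf$ with $f\in L(C)$. Then $D_a-\dv f$ is killed by $N$. The divisors on $C_L$ form a permutation module for $G$, so $D_a-\dv f=(\sigma-1)R$ for some $R$. Subtracting a multiple of $\infty$, we may assume that $R$ has degree $0$. Hence $X_{D_a}(K)\ne\emptyset$, and so $a\equiv0\bmod n$. Conversely, $n$th powers are norms.
\end{proof}

\end{document}
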